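\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\newcommand{\Mp}{\mathfrak M^+}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Classification of solutions to semilinear fractional equations]{Classification of nonnegative solutions to semilinear fractional equations by finite boundary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

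\begin{document}

\begin{abstract}
We classify all nonnegative solutions of $\fl u+f(x,u)=0$ in an arbitrary bounded open set $\Om$ which vanish outside $\cO$. Here $0<s<1$, and $f(x,t)/t$ is continuous, nonnegative and nondecreasing in $t$. Every solution, however singular, has a boundary trace which is a finite measure and which determines it. If solutions are allowed to carry mass on $\bO$, as in the linear theory, then every finite nonnegative measure is a trace, and the solution map is an order preserving contraction and a weak homeomorphism. For $f=u^p$ we deduce the complete list of isolated boundary singularities in arbitrary open sets. In $C^2$ domains we give explicit criteria for the solution with a given trace to carry no mass on the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$, and let $\Om\subset\R^N$ be a nonempty bounded open set. No regularity of $\bO$ is assumed. We write
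$$\fl\xi(x)=\mathrm{P.V.}\int_{\R^N}(\xi(x)-\xi(y))J(x-y)\,dy,\qquad J(x)=c_{N,s}|x|^{-N-2s},$$
and consider the nonnegative solutions of
\begin{equation}\label{P}
\left\{\begin{aligned}\fl u+f(x,u)&=0&&\text{in }\Om,\\ u&=0&&\text{in }\Om^c,\end{aligned}\right.
\end{equation}
under the standing assumption
\begin{equation}\label{f}
f(x,t)=t\,a(x,t),\qquad 0\le a\in C(\Om\times[0,\infty)),\qquad a(x,\cdot)\text{ nondecreasing}.
\end{equation}
This covers $t^p$ with $p\ge1$, $e^t-1$, and their products with any nonnegative weight in $C(\Om)$. For a compact set $K$, let $\Mp(K)$ be the cone of finite nonnegative measures on $K$. The total variation norm is $\|\cdot\|$, and weak convergence is tested against $C(K)$. A function is identified with the measure having this density.

\begin{definition}
A \emph{solution} is a measure $U\in\Mp(\cO)$ which has a density $u$ in $\Om$ such that $f(\cdot,u)\in L^1_{loc}(\Om)$ and
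$$\int_{\cO}\fl\xi\,dU+\int_\Om f(x,u)\xi\,dx=0\qquad\forall\xi\in C_c^\infty(\Om).$$
The restriction of $U$ to $\bO$ is its \emph{boundary charge}. The solution is \emph{ordinary} if this charge is zero.
\end{definition}

The ordinary solutions are exactly the nonnegative distributional solutions of \eqref{P}, since $u\in L^1(\Om)$ is needed to define $\fl u$. Boundary charges are familiar from the linear theory \cite{BKK1}. They appear when one takes limits of ordinary solutions, even in a ball (see Theorem E). The density of any solution is continuous in $\Om$.

By a \emph{potential} we mean a nonnegative, locally bounded Borel function $V$ in $\Om$, and we put $L_V=\fl+V$. A set $D$ is \emph{admissible} if it is open, smooth and $D\Subset\Om$. The notation $D\uparrow\Om$ refers to admissible sets which eventually contain each compact subset of $\Om$. Let $\G_D^V$ be the Green operator of $L_V$ in $D$, let $\G^V$ be its increasing limit as $D\uparrow\Om$, and set
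$$\eta_D^V=\G_D^V[1],\qquad \eta^V=\G^V[1],\qquad n_D^V=(1+J*\eta_D^V)\,\one_{\cO\setminus\overline D}.$$
Let $\HH_V$ be the cone of all $H\in\Mp(\cO)$ which have a locally bounded density in $\Om$ and satisfy $L_VH=0$ there.

\begin{definition}
The \emph{$V$-trace} of $H\in\HH_V$ is the weak limit
\begin{equation}\label{trace}
\tr_V(H)=\lim_{D\uparrow\Om}n_D^VH.
\end{equation}
The \emph{boundary trace} of a solution $U$ is $\tr(U)=\tr_V(U)$, where $V=a(\cdot,u)$.
\end{definition}

Outside $\overline D$, the function $J*\eta_D^V$ is the nonlocal inner normal derivative of $\eta_D^V$, so \eqref{trace} is a boundary flux. The potential makes $\eta_D^V$ small where $u$ is large, and this keeps the flux finite.

The central problem in the boundary theory of $-\Delta u+u^p=0$ was to put the set of \emph{all} positive solutions in one-to-one correspondence with a set of boundary data. Gmira and V\'eron \cite{GV} treated measure data and isolated singularities. Le Gall \cite{LG} and Marcus and V\'eron \cite{MV1} solved the problem in the subcritical case. For supercritical $p$, Dynkin and Kuznetsov \cite{DK} and Marcus and V\'eron \cite{MV2} introduced traces based on fine topologies, and the classification in smooth domains was completed by Mselati \cite{Ms} for $p=2$, Dynkin \cite{Dy} for $p\le2$ and Marcus \cite{Ma} for all $p$. The difficulty lies in the solutions which are not \emph{moderate}, that is, not dominated by a harmonic function.

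For the fractional equation, Nguyen and V\'eron \cite{NV} solved the problem with boundary measures in $C^2$ domains, for $s>\frac12$ and subcritical $f$. They identified the exponents
$$p_1^*=\frac{N+2s}{N},\qquad p_2^*=\frac{N+s}{N-s},\qquad p_3^*=\frac N{N-2s}.$$
For $f=u^p$ and $p<p_2^*$ they proved that the solutions $u_k$ with data $k\delta_z$ have a finite limit as $k\to\infty$ if and only if $p>p_1^*$. Moderate solutions were also studied by Abatangelo \cite{Ab1} and, in nonsmooth sets, by Bogdan, Jarohs and Kania \cite{BJK} and Bio\v ci\'c, Vondra\v cek and Wagner \cite{BVW}. Particular non-moderate solutions, which blow up on the whole boundary, were constructed in \cite{CFQ,Ab2,CVW}. We know of no published classification of all solutions, even for $u^p$ in a ball.

Here we obtain such a classification for every $\Om$, every $s$ and every $f$ satisfying \eqref{f}. The linear statement behind it is the following.

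\medskip
\noindent\textbf{Proposition A.} \textit{Let $V$ be a potential. The limit \eqref{trace} exists for every $H\in\HH_V$, and $\tr_V$ is an additive, mass preserving weak homeomorphism of $\HH_V$ onto $\Mp(\bO)$. Its inverse is
$$\M_V[\nu]=\int_{\bO}M_V^z\,d\nu(z),$$
where $M_V^z$ is the element of $\HH_V$ with $V$-trace $\delta_z$.}
\medskip

For $V=0$ this is a form of the Martin representation of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1}, and $M_0^z$ is the Martin kernel normalized to have mass one. Our main result says that the correspondence survives when the potential depends on the unknown solution.

\medskip
\noindent\textbf{Theorem B.} \textit{Assume \eqref{f}.}

\noindent{\sc I. Classification.} \textit{Every solution $U$ has a trace in $\Mp(\bO)$, and $\|\tr(U)\|=\|U\|$. For every $\nu\in\Mp(\bO)$ there is exactly one solution $U_\nu$ with trace $\nu$.}

\noindent{\sc II. Contraction and comparison.} \textit{For all $\nu_1,\nu_2\in\Mp(\bO)$,
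\begin{equation}\label{contr}
\|(U_{\nu_1}-U_{\nu_2})^+\|\le\|(\nu_1-\nu_2)^+\|.
\end{equation}
In particular $\nu_1\le\nu_2$ implies $U_{\nu_1}\le U_{\nu_2}$.}

\noindent{\sc III. Stability.} \textit{$\nu_j\to\nu$ weakly if and only if $U_{\nu_j}\to U_\nu$ weakly. The densities then converge locally uniformly in $\Om$.}
\medskip

No critical exponent, Keller--Osserman condition, capacity or fine topology enters this statement. In particular, each nonnegative distributional solution of \eqref{P}, moderate or not, is determined by one finite measure on $\bO$. The next result tells which measures give ordinary solutions, and relates the trace to the usual boundary data.

\medskip
\noindent\textbf{Theorem C.} \textit{Let $U$ be a solution, $\nu=\tr(U)$ and $V=a(\cdot,u)$.}

\noindent{\sc I. Boundary charge.} \textit{The boundary charge of $U$ is $(1+J*\eta^V)^{-1}\nu$. Thus $U$ is ordinary if and only if $\int_\Om\eta^V(x)|x-z|^{-N-2s}dx=\infty$ for $\nu$-a.e.\ $z$.}

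\noindent{\sc II. Support.} \textit{A point $z\in\bO$ lies outside $\supp\nu$ if and only if $U\le C\eta^0$ near $z$ for some $C$. This is the case if, in a neighborhood of $z$, $U$ has no boundary charge and $u$ tends to $0$ at $\bO$.}

\noindent{\sc III. Moderate solutions.} \textit{If $\int_\Om f(x,u)\eta^0dx<\infty$, then $U+\G^0[f(\cdot,u)]=\M_0[\mu]$ for a unique $\mu\in\Mp(\bO)$. Moreover $\nu=\gamma\mu$, where $\gamma(z)=1-\int_\Om VM_0^z\eta^Vdx$ belongs to $(0,1]$ for $\mu$-a.e.\ $z$.}
\medskip

In the setting of \cite{NV}, $\mu$ is the $s$-boundary trace of that paper, up to the normalization of the Martin kernel.

We say that a solution has an \emph{isolated singularity} at $z\in\bO$ if for every $r>0$ it is bounded by a multiple of $\eta^0$ outside $B_r(z)$. By Theorem C, this includes all ordinary solutions which vanish continuously on $\bO\setminus\{z\}$.

\medskip
\noindent\textbf{Theorem D.} \textit{Let $z\in\bO$.}

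\noindent\textit{I. The solutions with an isolated singularity at $z$ form the increasing family $U_{m\delta_z}$, $0\le m<\infty$. There is $m^*\in[0,\infty]$ such that $U_{m\delta_z}$ is ordinary if and only if $m\le m^*$.}

\noindent\textit{II. Let $f(x,t)=t^p$ with $p>1$, and consider the condition
\begin{equation}\label{S}
\int_\Om\frac{\eta^0(x)}{|x-z|^{N+2s}}\,dx=\infty\qquad\text{and}\qquad\int_\Om(M_0^z)^p\eta^0\,dx<\infty.
\end{equation}
If \eqref{S} fails, $0$ is the only ordinary solution with an isolated singularity at $z$. If \eqref{S} holds, then for each $k\ge0$ exactly one such solution satisfies $u_k+\G^0[u_k^p]=kM_0^z$. For $p\le p_1^*$ there are no others. For $p>p_1^*$ there is exactly one more, namely $u_\infty=\lim_{k\to\infty}u_k$.}
\medskip

In a $C^2$ domain, with $\rho=\dist(\cdot,\bO)$, one has the classical estimates (see \cite[Sections 2 and 3]{NV})
\begin{equation}\label{C2}
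\eta^0(x)\sim\rho(x)^s,\qquad M_0^z(x)\sim\rho(x)^s|x-z|^{-N},
\end{equation}
so \eqref{S} means $p<p_2^*$. Hence the solutions found in \cite{NV} are the only ordinary ones with an isolated singularity, and points are removable for $p\ge p_2^*$. At an isolated point of $\bO$, \eqref{S} means $p<p_3^*$.

The test in Theorem C involves the solution. For powers in smooth domains there are tests on $\nu$ alone. Put
$$\beta=\frac{2s}{p-1},\qquad \VV[\nu](z)=\int_\Om\M_0[\nu]^{p-1}M_0^z\,\eta^0\,dx\quad(z\in\bO).$$
By \eqref{C2}, the nonlinear potential $\VV[\nu]$ is explicit up to constants.

\medskip
\noindent\textbf{Theorem E.} \textit{Let $\Om$ be a bounded $C^2$ domain and $f(x,t)=t^p$ with $p>1$.}

\noindent\textit{I. The solution $U_\nu$ is ordinary if
\begin{equation}\label{Wi}
\int_0^1\min\Big\{1,\big(r^{\beta-N}\nu(B_r(z))\big)^{-\frac{p-1}p}\Big\}\frac{dr}r=\infty\qquad\text{for $\nu$-a.e. }z.
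\end{equation}
Consequently, for $p\le p_1^*$ all solutions are ordinary, and for $p\le1+2s$ every solution is a weak limit of ordinary ones.}

\noindent\textit{II. The solution $U_\nu$ is ordinary if $\VV[\nu]\le2^{-p}$ on $\bO$. Conversely, if $p>1+2s$ and $U_\nu$ is ordinary, then $\VV[\nu]\le C(N,s,p,\Om)$ on $\bO$.}
\medskip

\noindent\textbf{Remark.} Thus the set of traces of ordinary solutions is all of $\Mp(\bO)$ for $p\le p_1^*$, and it is known up to a constant factor for $p>1+2s$. In between, the only necessary and sufficient test we give is that of Theorem C. Note also that \eqref{f} is stronger than the monotonicity of $f$ assumed in \cite{NV}, and that signed solutions are not considered here.
\medskip

Several ingredients come from earlier work. Marcus \cite{Ma} and Ancona and Marcus \cite{AM} regard a solution of the local equation as a harmonic function of $-\Delta+f(u)/u$, and use its representing measure as an auxiliary tool. Traces defined by exhaustion appear in \cite{BJK,BVW} for $V=0$. The uniform boundary Harnack inequality is due to \cite{BKK1}; see \cite{BKK2} for Schr\"odinger perturbations. We prove the version we need by a cutoff comparison in the manner of \cite{RS2}. Deriving a contraction from order and conservation of mass is an idea of Crandall and Tartar \cite{CT}. The new point is that the representing measure determines the solution although the potential is unknown, and that it can be prescribed freely. Uniqueness comes from showing that the least solution above $U_1$ and $U_2$ has mass at most $\|\tr(U_1)\vee\tr(U_2)\|$. Existence comes from a rate of convergence in \eqref{trace} which does not depend on $V$.

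Section 2 contains the linear theory and the proof of Proposition A. Section 3 is devoted to Theorems B--E. The a priori estimates used for Theorems D and E are proved in the Appendix.

\section{Linear problems}

In this section $c$ and $C$ depend only on $N$ and $s$ unless another dependence is indicated. We write $A\sim B$ for $cB\le A\le CB$. Equations are meant in the sense of distributions.

\subsection{Green operators and the maximum principle}

We use three classical facts; see \cite{BB,RS1,Si}.

\smallskip
(a) The Poisson kernel of $B_t=B_t(0)$ is
$$P_t(x,y)=c\,(t^2-|x|^2)^s(|y|^2-t^2)^{-s}|x-y|^{-N}\one_{\{|y|>t\}}.$$
Averaging in $t$, as in \cite{Bog}, gives
\begin{equation}\label{avg}
\int_4^5P_t(x,y)\,dt\le CJ(y)\one_{\{|y|>4\}}\qquad\text{for }|x|\le3.
\end{equation}
By mollification and scaling, a finite measure $W\ge0$ with $\fl W\le A$ in $B_{6r}(x)$, where $A\ge0$ is a constant, satisfies
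\begin{equation}\label{loc}
W\le C(r^{-N}\|W\|+r^{2s}A)\qquad\text{in }B_{3r}(x).
\end{equation}

(b) If $W$ and $\fl W$ are bounded in a ball, then $W$ is $C^s$ in every smaller concentric ball, with a norm controlled by these bounds, the radii and $\|W\|$. If $\fl W$ is H\"older continuous, then $W$ is locally $C^{2s+\alpha}$ for some $\alpha>0$, and the equation holds pointwise.

(c) If $D$ is a bounded smooth open set and $0\le V\in L^\infty(D)$, then $L_V$ has a symmetric Green function with $0<G_D^V(x,y)\le C|x-y|^{2s-N}$ in $D\times D$. It increases with $D$ and decreases with $V$. For bounded $g$, the function $\psi=\G_D^V[g]$ solves $L_V\psi=g$ in $D$, vanishes outside $D$, and $\|\psi\|_{C^s(\R^N)}\le C(D,\|V\|_\infty)\|g\|_\infty$.

\smallskip
By (a) and (b), solutions and elements of $\HH_V$ are continuous in $\Om$. Any sequence of solutions, or of elements of $\HH_V$, with bounded mass has a subsequence converging weakly on $\cO$ and locally uniformly in $\Om$. The same holds if the equation is satisfied only in sets $D_j\uparrow\Om$. We put $d_D=\dist(\cdot,D^c)$.

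\begin{lemma}\label{MP}
Let $O$ be bounded and open, and let $w\in L^1(\R^N)+L^\infty(\R^N)$ be continuous in $O$. Assume that $w\le0$ a.e.\ in $O^c$ and $\fl w\le0$ in $O\cap\{w>0\}$. Then $w\le0$ in each of the following cases:

\emph{(i)} $\limsup_{O\ni x\to y}w(x)\le0$ for all $y\in\partial O$;

\emph{(ii)} $O$ is smooth and $w$ is bounded.
\end{lemma}

\begin{proof}
(i) Otherwise $w$ has a positive maximum at some $x_0\in O$. This contradicts the sub-mean value inequality in a small ball centered at $x_0$, because the Poisson kernel charges $O^c$.

(ii) Let $0<\alpha<1-s$ and $h=\G_O^0[d_O^{-2s-\alpha}]$. Since $\G_O^0[1]\le C(O)d_O^s$, the function $h$ is integrable, hence continuous in $O$ by (a) and (b). It satisfies $\fl h\ge0$ in $O$, and comparison with the Green function of $B_{d_O(x)/2}(x)$ gives $h\ge cd_O^{-\alpha}$. Apply (i) to $w-\epsilon h$ and let $\epsilon\to0$.
\end{proof}

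Let $D$ be admissible. In $D$ we have $\fl\one_D=J*\one_{D^c}\ge c(D)d_D^{-2s}$, so $\G_D^0[d_D^{-2s}]$ is bounded. Hence, if $|g|\le Cd_D^{-2s}$, then $\G_D^V[g]$ is the unique bounded solution of $L_V\psi=g$ in $D$ which vanishes outside $D$.

Let $\mathcal X_D$ be the set of $W\in\Mp(\cO)$ which have a bounded density near $\overline D$. For such $W$ the function $d_D^{2s}\,J*(W\one_{D^c})$ is bounded in $D$. If $L_VW=h$ in $D$ with $0\le h\in L^\infty(D)$, it follows that
\begin{equation}\label{rep0}
W=\G_D^V\big[h+J*(W\one_{D^c})\big]\qquad\text{in }D.
\end{equation}
By symmetry, for every Borel function $g\ge0$,
\begin{equation}\label{rep}
\int g\,dW=\int_Dh\,\G_D^V[g]\,dx+\int\NN_D^V[g]\,dW,\qquad \NN_D^V[g]:=\big(g+J*\G_D^V[g]\big)\one_{\cO\setminus\overline D}.
\end{equation}
Note that $\NN_D^V[1]=n_D^V$, and that $n_D^V$ decreases with $V$. Taking $g=1$ we find
\begin{equation}\label{mass}
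\|n_D^VW\|=\|W\|\qquad\text{if }L_VW=0\text{ in }D.
\end{equation}
The choices $W=\one_\Om$ and $W=\eta^0$, with $V=0$, give
\begin{equation}\label{eps}
\int_\Om n_D^0\,dx\le|\Om|,\qquad \varepsilon(D):=\int_\Om n_D^0\eta^0dx=\int_\Om(\eta^0-\eta_D^0)\,dx\to0\quad\text{as }D\uparrow\Om.
\end{equation}

\subsection{Boundary Harnack inequality}

It is essential that the constants below depend neither on the set nor on the potentials.

\begin{lemma}\label{BH}
Let $D$ be admissible, $z\in\R^N$ and $r>0$. For $i=1,2$, let $V_i$ be a potential, $g_i\ge0$ a bounded Borel function on $\R^N$, and $\psi_i=\G_D^{V_i}[g_i]$. Put
$$A_1=\sup_{B_{5r}(z)}g_1+\int_{|y-z|>3r}\psi_1J(y-z)\,dy,\qquad A_2=\inf_{B_{5r}(z)}g_2+\int_{|y-z|>3r}\psi_2J(y-z)\,dy.$$

\emph{(i)} $\psi_1\le Cr^{2s}A_1$ in $B_{3r}(z)$.

\emph{(ii)} If $\lambda\ge0$ and $V_2\le V_1+\lambda r^{-2s}$ in $D\cap B_{2r}(z)$, then $A_2\psi_1\le C(1+\lambda)A_1\psi_2$ in $B_r(z)$.

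\emph{(iii)} If $V_1=V_2=V$, then $A_2\,\NN_D^V[g_1]\le CA_1\,\NN_D^V[g_2]$ in $B_{r/2}(z)$.
\end{lemma}

\begin{proof}
By scaling let $z=0$ and $r=1$.

(i) For $4<t<5$, Lemma \ref{MP}(i) in $D\cap B_t$ gives
$$\psi_1\le\int P_t(\cdot,y)\psi_1(y)\,dy+\G_{B_t}^0[1]\sup_{B_5}g_1\qquad\text{in }B_t.$$
Integrating in $t$ and using \eqref{avg}, we obtain $\psi_1\le C_0A_1$ in $B_3$.

(ii) Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ in $B_1$ and $\chi=1$ outside $B_2$. Put $w_1=\psi_1\one_{B_3}-C_0A_1\chi$ and $w_2=\psi_2\one_{B_3}$. Both are continuous on $\overline B_2$, and $w_1\le0\le w_2$ outside $O=D\cap B_2$. In $O$,
\begin{align*}
L_{V_2}w_1&=g_1+(V_2-V_1)\psi_1+J*(\psi_1\one_{B_3^c})-C_0A_1\big(\fl\chi+V_2\chi\big)\le C_1(1+\lambda)A_1,\\
L_{V_2}w_2&=g_2+J*(\psi_2\one_{B_3^c})\ge c_1A_2.
\end{align*}
By Lemma \ref{MP}(i), $c_1A_2w_1\le C_1(1+\lambda)A_1w_2$. In $B_1$ this is the assertion.

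(iii) For $y\in B_{1/2}\cap\cO\setminus\overline D$ write $\NN_D^V[g_i](y)=\int_{B_1}\psi_i(x)J(x-y)\,dx+R_i$. The two integrals are compared by (ii). Moreover $R_2\ge cA_2$, and $R_1\le CA_1$ by (i).
\end{proof}

Take $g_2=1$ and $z=y$ in (iii). By symmetry and monotone convergence, every Borel function $g\ge0$ which vanishes in $B_{5r}(y)$ satisfies
\begin{equation}\label{far}
\NN_D^V[g](y)\le Cr^{-N-2s}\,n_D^V(y)\int_\Om g\,\eta_D^V\,dx.
\end{equation}

\subsection{Boundary trace and Martin representation}

\begin{lemma}\label{rate}
Let $D\subset D'$ be admissible, and let $H\in\mathcal X_{D'}$ satisfy $L_VH=0$ in $D'$. If $\xi\in C(\cO)$ has modulus of continuity $\omega$, then for every $r>0$
$$\Big|\int\xi\,n_D^V\,dH-\int\xi\,n_{D'}^V\,dH\Big|\le\|H\|\Big(\omega(5r)+Cr^{-N-2s}\|\xi\|_\infty\,\varepsilon(D)\Big).$$
\end{lemma}

\begin{proof}
For $y\in\cO\setminus\overline{D'}$, the measure $H_y=\delta_y+\G_{D'}^V[J(\cdot-y)]$ satisfies $L_VH_y=0$ in $D'$ and $\int g\,dH_y=\NN_{D'}^V[g](y)$. Applying \eqref{mass} to $H_y$ in $D$, we get
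$$\NN_{D'}^V[n_D^V](y)=n_{D'}^V(y).$$
Therefore
$$\big|\NN_{D'}^V[\xi n_D^V](y)-\xi(y)n_{D'}^V(y)\big|\le\omega(5r)\,n_{D'}^V(y)+2\|\xi\|_\infty\,\NN_{D'}^V\big[n_D^V\one_{B_{5r}(y)^c}\big](y).$$
We estimate the last term by \eqref{far}, noting that $\int n_D^V\eta_{D'}^Vdx\le\int n_D^0\eta^0dx=\varepsilon(D)$. It remains to integrate with respect to $H$, since $\int\NN_{D'}^V[\xi n_D^V]\,dH=\int\xi n_D^V\,dH$ by \eqref{rep}.
\end{proof}

By \eqref{eps} and Lemma \ref{rate}, the limit \eqref{trace} exists for every $H\in\HH_V$. It is carried by $\bO$, it is additive and positively homogeneous in $H$, and it has mass $\|H\|$ by \eqref{mass}.

\begin{lemma}\label{stab}
Let $V_j,V$ be potentials with $V_j\to V$ locally uniformly, and let $H_j\to H$ weakly in $\Mp(\cO)$. Assume one of the following:

\emph{(i)} $H_j\in\HH_{V_j}$ and $\nu_j=\tr_{V_j}(H_j)$;

\emph{(ii)} $D_j\uparrow\Om$, $H_j\in\mathcal X_{D_j}$, $L_{V_j}H_j=0$ in $D_j$, and $\nu_j=n_{D_j}^{V_j}H_j$.

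\noindent Then $H\in\HH_V$ and $\nu_j\to\tr_V(H)$ weakly.
\end{lemma}

\begin{proof}
By (a) and (b) the densities converge locally uniformly in $\Om$, so $H\in\HH_V$. The estimate of Lemma \ref{rate} does not depend on the potential. Hence it suffices to show that $n_D^{V_j}H_j\to n_D^VH$ weakly for each fixed $D$. From
$$\eta_D^{V_j}-\eta_D^V=\G_D^V\big[(V-V_j)\eta_D^{V_j}\big]$$
we see that $\eta_D^{V_j}/\eta_D^V\to1$ uniformly in $D$. Thus $n_D^{V_j}/n_D^V\to1$ uniformly in $\cO\setminus\overline D$. Finally $n_D^VH_j\to n_D^VH$ weakly. Indeed, near $\overline D$ the densities converge uniformly and $n_D^V$ is integrable by \eqref{eps}, while away from $\overline D$ the function $n_D^V$ is continuous.
\end{proof}

\noindent\textbf{Proof of Proposition A.}
\textit{Step 1: Injectivity.} Let $H_1,H_2\in\HH_V$ have the same $V$-trace $\nu$; we may assume $\nu\ne0$. We claim that $H_1\le CH_2$ with $C=C(N,s)$.

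Let $g$ be positive, bounded and continuous on $\R^N$. Choose $r$ so that $\sup g\le2\inf g$ on each ball $B_{5r}(z)$ with $z\in\cO$. Take a finite continuous partition of unity $\{\xi_k\}$ on $\cO$, subordinate to balls $B_{r/2}(z_k)$ with $z_k\in\cO$. Apply Lemma \ref{BH}(iii) to the pairs $(g,1)$ and $(1,g)$. This gives numbers $c_{k,D}\in[0,\|g\|_\infty]$ such that
$$c_{k,D}\,n_D^V\le\NN_D^V[g]\le Cc_{k,D}\,n_D^V\qquad\text{in }B_{r/2}(z_k).$$
By \eqref{rep} and the equality of the traces, as $D\uparrow\Om$,
$$\int g\,dH_1\le C\sum_kc_{k,D}\int\xi_kn_D^V\,dH_1=C\sum_kc_{k,D}\int\xi_kn_D^V\,dH_2+o(1)\le C\int g\,dH_2+o(1).$$
This proves the claim.

We conclude by the usual argument for kernel functions. Let $t\le1$ be the largest number with $tH_1\le H_2$. If $t<1$, then $(H_2-tH_1)/(1-t)$ belongs to $\HH_V$ and has $V$-trace $\nu$. It therefore dominates $H_1/C$, against the maximality of $t$. So $H_1\le H_2$, and the masses are equal.

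\textit{Step 2: Surjectivity.} Given $\nu\in\Mp(\bO)$, put $\kappa_D=\nu/n_D^V$ and $H_D=\kappa_D+\G_D^V[J*\kappa_D]$. Then $L_VH_D=0$ in $D$, $n_D^VH_D=\nu$ and $\|H_D\|=\|\nu\|$. By Lemma \ref{stab}(ii), every weak limit point of $H_D$ as $D\uparrow\Om$ has $V$-trace $\nu$. By Step 1 there is only one limit point, which we call $\M_V[\nu]$. In other words,
\begin{equation}\label{Mform}
\int g\,d\M_V[\nu]=\lim_{D\uparrow\Om}\int_{\bO}\frac{\NN_D^V[g]}{n_D^V}\,d\nu\qquad\forall g\in C(\cO).
\end{equation}
The quotient is bounded by $\|g\|_\infty$, so dominated convergence gives $\M_V[\nu]=\int M_V^z\,d\nu(z)$.

\textit{Step 3: Continuity.} By Lemma \ref{stab}(i), $\tr_V$ is continuous. It is a mass preserving bijection, and sets of bounded mass are relatively compact in $\HH_V$. Hence the inverse is continuous too. \qed
\medskip

The density $M_V^z(x)$ is thus continuous on $\Om\times\bO$, and the formula for $\M_V[\nu]$ also holds pointwise in $\Om$. From \eqref{Mform} and \eqref{far} we obtain
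\begin{equation}\label{supp}
\M_V[\nu]\le CR^{-N-2s}\|\nu\|\,\eta^V\quad\text{in }B_R(x),\qquad\text{if }\nu(B_{2R}(x))=0.
\end{equation}
We also need the Riesz decomposition.

\begin{lemma}\label{Riesz}
Let $V$ be a potential and $0\le h\in L^\infty_{loc}(\Om)$.

\emph{(i)} If $\int h\eta^Vdx<\infty$, then $P=\G^V[h]$ is integrable and locally bounded, $L_VP=h$ in $\Om$, and $\int n_D^VP\,dx\to0$ as $D\uparrow\Om$.

\emph{(ii)} Let $V'\le V$ be a potential, $S\in\HH_{V'}$, and $h=(V-V')S$ in $\Om$. Then $\int h\eta^Vdx\le\|S\|$ and $S=\M_V[\nu]+\G^V[h]$ for some $\nu\le\tr_{V'}(S)$.
\end{lemma}

\begin{proof}
(i) We have $\int P\,dx=\int h\eta^Vdx$. The functions $\G_D^V[h]$ increase to $P$ and are locally uniformly bounded by \eqref{loc}, so $L_VP=h$. By \eqref{rep}, $\int n_D^VP\,dx=\int h(\eta^V-\eta_D^V)\,dx\to0$.

(ii) Since $L_VS=h$, \eqref{rep0} gives $\G^V[h]\le S$. So (i) applies and $H=S-\G^V[h]\in\HH_V$. Finally $n_D^VH\le n_D^{V'}S$.
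\end{proof}

In particular, for potentials $V_1\le V_2$ and $z\in\bO$,
\begin{equation}\label{gauge}
M_{V_1}^z=\gamma M_{V_2}^z+\G^{V_2}\big[(V_2-V_1)M_{V_1}^z\big],\qquad \gamma=1-\int_\Om(V_2-V_1)M_{V_1}^z\eta^{V_2}dx\ge0.
\end{equation}

\subsection{Estimates of the Martin kernel}

The results of this subsection are not needed for Theorem B. For $x\in\R^N$ and $r\ge0$ put
$$\Phi_V(x,r)=1+\int_{|y-x|>r}\eta^V(y)J(y-x)\,dy.$$
For $r>0$, Lemma \ref{BH}(i) gives $\eta^V\le Cr^{2s}\Phi_V(x,r)$ in $B_r(x)$. Hence
\begin{equation}\label{Phi}
\Phi_V(x,r)\sim1+\int_\Om\eta^V(y)(r+|y-x|)^{-N-2s}dy.
\end{equation}
So $\Phi_V$ changes by a bounded factor when $r$ does, or when $x$ moves by a distance $O(r)$. Part (iii) below is a nonlocal analogue of an estimate of Ancona; see his appendix to \cite{VY}.

\begin{lemma}\label{Mart}
Let $V$ be a potential, $z\in\bO$, $x\in\Om$ and $r=|x-z|$.

\emph{(i)} The restriction of $M_V^z$ to $\bO$ is $\Phi_V(z,0)^{-1}\delta_z$.

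\emph{(ii)} $M_V^z(x)\sim r^{-N-2s}\,\eta^V(x)\,\Phi_V(z,r)^{-2}$.

\emph{(iii)} If $V\le\lambda r^{-2s}$ in $\Om\cap B_{r/4}(x)$, then, with constants depending also on $\lambda$,
$$M_V^z(x)\,\eta^V(x)\sim M_0^z(x)\,\eta^0(x).$$

\emph{(iv)} If $V\le\lambda|\cdot-z|^{-2s}$ in $\Om$, then $\Phi_V(z,0)=\infty$ if and only if $\Phi_0(z,0)=\infty$.
\end{lemma}

\begin{proof}
(i) By \eqref{supp} the restriction has the form $k\delta_z$. We have $n_D^V(z)\uparrow\Phi_V(z,0)$ as $D\uparrow\Om$. By \eqref{mass}, $k\,n_D^V(z)\le1$. By \eqref{Mform}, $\int g\,dM_V^z\ge g(z)/\Phi_V(z,0)$ for all continuous $g\ge0$.

(ii) Let $\varrho=r/20$, $g_0=J(\cdot-z)\one_{\{|\cdot-z|>3\varrho\}}$ and $\psi=\G^V[g_0]$. Let $0\le g\in C_c(\Om\cap B_\varrho(x))$. Apply Lemma \ref{BH}(iii), with center $z$ and radius $\varrho$, to $(g,1)$ and $(1,g)$. By \eqref{Mform} and symmetry,
$$\int g\,dM_V^z\sim\Phi_V(z,3\varrho)^{-1}\int g\psi\,dx.$$
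Hence $M_V^z(x)\sim\psi(x)/\Phi_V(z,r)$. Next, $g_0\sim r^{-N-2s}$ in $B_{5\varrho}(x)$, and $\psi\le Cr^{-N}$ everywhere by the bound on the Green function in (c). Apply Lemma \ref{BH}(ii), with center $x$ and radius $\varrho$, to $(g_0,1)$ and $(1,g_0)$, and let $D\uparrow\Om$. We get $\psi(x)\Phi_V(x,3\varrho)\sim r^{-N-2s}\eta^V(x)$. Now use \eqref{Phi}.

(iii) Apply Lemma \ref{BH}(ii) with center $x$, radius $r/8$, $g_1=g_2=1$, and the potentials $V$ and $0$ in both orders. Together with \eqref{Phi} this gives
\begin{equation}\label{ratio}
\frac{\eta^V(x)}{\Phi_V(z,r)}\sim\frac{\eta^0(x)}{\Phi_0(z,r)}.
\end{equation}
Square this relation and use (ii).

(iv) Integration of $-\partial_r\log\Phi_V(z,r)$ over $(0,\infty)$ gives
$$\log\Phi_V(z,0)=\int_\Om\frac{\eta^V(y)}{\Phi_V(z,|y-z|)}J(y-z)\,dy,$$
and \eqref{ratio} holds at every point of $\Om$.
\end{proof}

\begin{lemma}\label{conv}
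Let $V_1\le V_2$ be locally H\"older continuous potentials, $\zeta=\eta^{V_2}/\eta^{V_1}$ and $q>0$. Then for every $z\in\bO$
$$\int_\Om(V_2-V_1)\,\zeta^q\,M_{V_2}^z\,\eta^{V_2}\,dx\le\frac{1+q}q.$$
\end{lemma}

\begin{proof}
Let $\zeta_D=\eta_D^{V_2}/\eta^{V_1}\le1$, and let $\psi=\zeta_D^q\eta_D^{V_2}$, extended by zero outside $D$. Fix $x\in D$. The function $(b_1,b_2)\mapsto b_2^{1+q}b_1^{-q}$ is convex and homogeneous of degree one. Therefore
$$\psi\ge(1+q)\zeta_D(x)^q\,\eta_D^{V_2}-q\,\zeta_D(x)^{1+q}\,\eta^{V_1}\qquad\text{in }\R^N,$$
with equality at $x$. By (b) we may evaluate $\fl$ at $x$, and we find
$$\fl\psi\le(1+q)\zeta_D^q(1-V_2\eta_D^{V_2})-q\zeta_D^{1+q}(1-V_1\eta^{V_1})\le1+q-V_3\psi\qquad\text{in }D,$$
where $V_3=V_2+q(V_2-V_1)$. By Lemma \ref{MP}, $\psi\le(1+q)\eta_D^{V_3}$. Letting $D\uparrow\Om$ gives $\zeta^q\eta^{V_2}\le(1+q)\eta^{V_3}$. The result follows from \eqref{gauge} for the pair $V_2\le V_3$.
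\end{proof}

\section{Nonlinear problems}

\subsection{General absorption}

By \eqref{f}, $f(x,\cdot)$ is nondecreasing and superadditive. We begin with two remarks on the equation in an admissible set $D$.

First, let $W_1,W_2\in\mathcal X_D$ have densities $w_1,w_2$ which are continuous in $D$. If $W_1\le W_2$ on $D^c$ and $\fl W_1+f(\cdot,w_1)\le\fl W_2+f(\cdot,w_2)$ in $D$, then $W_1\le W_2$. This comparison principle is Lemma \ref{MP}(ii) applied to $(w_1-w_2)\one_D$.

Second, each $W\in\mathcal X_D$ agrees on $D^c$ with a unique $W^D\in\mathcal X_D$ which solves the equation in $D$. Indeed, let $g=J*(W\one_{D^c})$. The map $w\mapsto\G_D^{a(\cdot,w)}[g]$ sends $\{w\in C(D):0\le w\le\G_D^0[g]\}$ into itself and is continuous for the uniform norm. Its values differ from $\G_D^0[g]$ by functions which are bounded in $C^s(\R^N)$, so Schauder's theorem applies.

\medskip
\noindent\textbf{Proof of Theorem B.}
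A solution $U$ belongs to $\HH_V$ for $V=a(\cdot,u)$. By Proposition A its trace exists and has mass $\|U\|$.

\smallskip
\noindent{\sc Contraction and uniqueness.} Let $U_1,U_2$ be solutions with densities $u_i$, traces $\nu_i$ and potentials $V_i=a(\cdot,u_i)$. Let $W=U_1\vee U_2$ be their supremum as measures. Its density in $\Om$ is $w=\max\{u_1,u_2\}$. We shall prove that
\begin{equation}\label{key}
\|U_1\vee U_2\|\le\|\nu_1\vee\nu_2\|.
\end{equation}
Subtracting $\|U_2\|=\|\nu_2\|$ then gives $\|(U_1-U_2)^+\|\le\|(\nu_1-\nu_2)^+\|$. This is \eqref{contr}, and it implies uniqueness.

\textit{Step 1: The least solution above $U_1$ and $U_2$.} Let $D$ run through an increasing sequence with $D\uparrow\Om$. By superadditivity $U_1+U_2$ is a supersolution, so the comparison principle gives
$$W\le W^D\le U_1+U_2.$$
If $D\subset D'$, then $W^{D'}\ge W=W^D$ on $D^c$, and hence $W^{D'}\ge W^D$. Therefore $W^D$ increases to a solution $U$. The densities satisfy $w\le w^D\le u\le2w$. Put $V=a(\cdot,u)$, so that $V\ge V_1,V_2$.

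\textit{Step 2: Decomposition with respect to $L_V$.} Let $h_i=(V-V_i)u_i$ and $h=h_1+h_2$. By Lemma \ref{Riesz}(ii), $\int h\eta^Vdx<\infty$ and $U_i\le\M_V[\nu_i]+\G^V[h_i]$. Thus
$$W\le\M_V[\nu_1\vee\nu_2]+\G^V[h].$$
By \eqref{mass} and Lemma \ref{Riesz}(i),
\begin{equation}\label{flux}
\limsup_{D\uparrow\Om}\int n_D^V\,dW\le\|\nu_1\vee\nu_2\|.
\end{equation}

\textit{Step 3: The mass of $U$.} In $D$ we have $L_VW^D=h_D$, where $h_D=(V-a(\cdot,w^D))w^D\ge0$. By \eqref{rep},
\begin{equation}\label{bal}
\|W^D\|=\int_Dh_D\,\eta_D^V\,dx+\int n_D^V\,dW.
\end{equation}
Since $w^D\uparrow u$, we have $h_D\to0$ pointwise. At each point $w$ equals $u_1$ or $u_2$, and so
$$h_D\le2\,(V-a(\cdot,w))\,w\le2h.$$
By dominated convergence, the first integral in \eqref{bal} tends to $0$. With \eqref{flux} we obtain $\|W\|\le\|U\|\le\|\nu_1\vee\nu_2\|$, which is \eqref{key}.

\smallskip
\noindent{\sc Existence.} Let $\nu\in\Mp(\bO)$ and let $D$ be admissible. On the set $\{w\in C(\overline D):0\le w\le\G_D^0[J*\nu]\}$ consider the map
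$$w\longmapsto\G_D^{V}\big[J*(\nu/n_D^{V})\big],\qquad V=a(\cdot,w).$$
It sends this set into itself because $n_D^V\ge1$ on $\bO$. It is continuous, and it is compact by (c), since $J*\nu$ is bounded in $D$. Let $u_D$ be a fixed point, extended by zero, and put
\begin{equation}\label{approx}
V_D=a(\cdot,u_D),\qquad U_D=u_D+\nu/n_D^{V_D}.
\end{equation}
Then $L_{V_D}U_D=0$ in $D$ and $n_D^{V_D}U_D=\nu$, so $\|U_D\|=\|\nu\|$. Along some sequence $D_j\uparrow\Om$, the measures $U_{D_j}$ converge weakly to a measure $U$, and $u_{D_j}\to u$ locally uniformly. Then $V_{D_j}\to V=a(\cdot,u)$ locally uniformly. By Lemma \ref{stab}(ii), $U\in\HH_V$ and $\tr_V(U)=\nu$. Thus $U$ is a solution with trace $\nu$.

\smallskip
\noindent{\sc Stability.} If a sequence of solutions converges weakly, then its densities and potentials converge locally uniformly. By Lemma \ref{stab}(i) the limit is a solution, and the traces converge to its trace. Conversely, let $\nu_j\to\nu$ weakly. The masses $\|U_{\nu_j}\|=\|\nu_j\|$ are bounded, and every weak limit point of $U_{\nu_j}$ is a solution with trace $\nu$. By uniqueness $U_{\nu_j}\to U_\nu$. \qed

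\medskip
\noindent\textbf{Proof of Theorem C.}
I. This follows from $U=\M_V[\nu]$ and Lemma \ref{Mart}(i).

II. If $z\notin\supp\nu$, then $U\le C\eta^V\le C\eta^0$ near $z$ by \eqref{supp}. Conversely, for any open ball $B$,
$$\nu(B)\le\liminf_{D\uparrow\Om}\int_Bn_D^0\,dU.$$
If $U\le C\eta^0$ in $B$, the integral is at most $C\varepsilon(D)$. If $U$ has no boundary charge in $B$ and $u$ tends to $0$ at $\overline B\cap\bO$, the integral is at most $|\Om|\sup_{B\cap\Om\setminus D}u$, by \eqref{eps}. In both cases $\nu(B)=0$.

III. Let $P=\G^0[Vu]$. By Lemma \ref{Riesz}(i), $U+P\in\HH_0$, so $U+P=\M_0[\mu]$ for a unique $\mu$. Integrating \eqref{gauge} with respect to $\mu$ gives
$$U+P=\M_V[\gamma\mu]+\G^V\big[V\M_0[\mu]\big].$$
Multiply by $n_D^V\le n_D^0$ and let $D\uparrow\Om$. By Lemma \ref{Riesz}(i) the two Green potentials disappear, and $\nu=\gamma\mu$. By \eqref{gauge} again, $U=\M_V[\gamma\mu]\le\M_0[\one_{\{\gamma>0\}}\mu]$. Therefore $\M_0[\one_{\{\gamma=0\}}\mu]\le P$, and \eqref{mass} yields $\mu(\{\gamma=0\})\le\int n_D^0P\,dx\to0$. \qed

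\subsection{Isolated singularities}

From now on the constants may also depend on the data under discussion.

\medskip
\noindent\textbf{Proof of Theorem D.}
I. By Theorem C and \eqref{supp}, a solution has an isolated singularity at $z$ if and only if its trace is a multiple of $\delta_z$. The boundary charge of $U_{m\delta_z}$ is concentrated at $z$. By \eqref{contr}, its mass is a continuous nondecreasing function of $m$ which vanishes at $m=0$. This gives $m^*$.

II. Let $w_m$ be the density of $U_{m\delta_z}$, and write $M_V$ for $M_V^z$. Call a potential \emph{tame} if it is bounded by a multiple of $|x-z|^{-2s}$. By Lemma \ref{Mart}(iii), tame potentials $V\le V'$ satisfy
\begin{equation}\label{tame}
M_V\eta^V\sim M_0\eta^0\qquad\text{and}\qquad\frac{M_V}{M_{V'}}\sim\frac{\eta^{V'}}{\eta^V}\le1\qquad\text{in }\Om.
\end{equation}
By Lemma \ref{KO}(i), $w_m^{p-1}$ is tame if $m\le m^*$, and for all $m$ if $p\le p_1^*$.

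\smallskip
\textit{Step 1: If $0<m<m^*$, then $w_m\sim M_0$ in $\Om$ and \eqref{S} holds.} Fix $m'\in(m,m^*)$ and put
$$V_1=w_m^{p-1},\qquad V_2=w_{m'}^{p-1},\qquad V_3=p\int_0^1\big(tw_{m'}+(1-t)w_m\big)^{p-1}dt.$$
Then $V_1\le V_2\le V_3\le pV_2$, and these potentials are tame. We have $w_m=mM_{V_1}$ and $w_{m'}=m'M_{V_2}$. The difference $w_{m'}-w_m$ belongs to $\HH_{V_3}$. Its $V_3$-trace is at most $m'\delta_z$, since $n_D^{V_3}\le n_D^{V_2}$. So, by Proposition A and \eqref{tame},
$$w_{m'}-w_m=(m'-m)M_{V_3}\ge c\,w_{m'}.$$
It follows that $V_2-V_1\ge cV_2$. By \eqref{tame} we also have $\zeta:=\eta^{V_2}/\eta^{V_1}\sim w_m/w_{m'}$. Hence $(V_2-V_1)\zeta^{p-1}\ge cV_1$. Lemma \ref{conv} with $q=p-1$, together with \eqref{tame}, now gives
\begin{equation}\label{fin}
\int_\Om V_1M_0\,\eta^0\,dx<\infty.
\end{equation}

Put $Q_j=(j/n)V_1$ for $0\le j\le n$. The constants in \eqref{tame} for these potentials do not depend on $j$ or $n$. So, if $n$ is large,
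$$\int_\Om(Q_{j+1}-Q_j)M_{Q_j}\eta^{Q_{j+1}}dx\le\frac Cn\int_\Om V_1M_0\,\eta^0\,dx\le\frac12\qquad(0\le j<n).$$
By \eqref{gauge}, $M_{Q_{j+1}}\le2M_{Q_j}$, and thus $M_{V_1}\le2^nM_0$. The bound $M_0\le CM_{V_1}$ is contained in \eqref{tame}. Hence $w_m\sim M_0$, and \eqref{fin} becomes the second condition in \eqref{S}. The first follows from Theorem C, because $U_{m\delta_z}$ is ordinary and $\eta^{V_1}\le\eta^0$.

In particular $m^*=0$ if \eqref{S} fails. We now assume \eqref{S}.

\smallskip
\textit{Step 2: The solutions $u_k$.} By Lemma \ref{Mart}(i), $M_0$ has no boundary charge. The functions $v_D=(kM_0)^D$ satisfy $v_D+\G_D^0[v_D^p]=kM_0$ and decrease as $D$ increases. Since $\int M_0^p\eta^0dx<\infty$, dominated convergence shows that their limit $u_k$ satisfies $u_k+\G^0[u_k^p]=kM_0$. It is an ordinary solution with an isolated singularity at $z$. So $u_k=w_{m(k)}$ for some $m(k)\le m^*$. Integration gives
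$$k=m(k)+\int_\Om w_{m(k)}^p\,\eta^0\,dx.$$
As $w_m$ increases with $m$, this relation determines $m(k)$. Thus $u_k$ is unique, and $m(k)$ is strictly increasing. By Step 1 and part III of Theorem C, every $w_m$ with $m<m^*$ is one of the $u_k$. Hence $k\mapsto m(k)$ maps $[0,\infty)$ onto $[0,m^*)$.

\smallskip
\textit{Step 3: The endpoint.} If $p\le p_1^*$, all the potentials $w_m^{p-1}$ are tame. By Lemma \ref{Mart}(i) and (iv), all $U_{m\delta_z}$ are ordinary, so $m^*=\infty$. If $p>p_1^*$, then $\beta<N$, and Lemma \ref{KO}(i) bounds the mass of the ordinary solutions. So $m^*<\infty$. The only remaining ordinary solution is $w_{m^*}$, and it equals $\lim u_k$ by \eqref{contr}. \qed

\subsection{Power absorption in smooth domains}

Let $\Om$ be a bounded $C^2$ domain, with inner normal $\mathbf n$. For a suitable $t_0>0$, each $x$ with $\rho(x)<t_0$ is uniquely written as $x=y+t\mathbf n(y)$ with $y\in\bO$ and $t=\rho(x)$. We write $x=(y,t)$. Then $dx\sim dS(y)\,dt$, and $|x-z|\sim t+|y-z|$ for $z\in\bO$. By \eqref{C2} and Lemma \ref{Mart}(i), the elements of $\HH_0$ have no boundary charge.

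\medskip
\noindent\textbf{Proof of Theorem E.}
I. Let $\kappa\le\nu$ be the boundary charge of $U_\nu$, and let $u$ be its density. Fix $x=(y,t)$ and put $B=B_{t/2}(x)$ and $k=\kappa(B_t(y))$. In $B$,
$$\fl(u\one_B)+u^p\ge J*\kappa\ge A:=ct^{-N-2s}k.$$
Let $\epsilon=c'\min\{A,t^{-2s}A^{1/p}\}$ with $c'$ small. Then $v=\epsilon\eta_B^0$ satisfies $\fl v+v^p\le A$ in $B$, and so $u\ge v$. This gives
$$u(y,t)\ge ct^{-N}k\min\Big\{1,(t^{\beta-N}k)^{-\frac{p-1}p}\Big\}.$$
For $z\in B_t(y)$ we have $k\le\nu(B_{2t}(z))$. By Fubini's theorem,
$$\int_\Om u\,dx\ge c\int_{\bO}\int_0^{t_0}\min\Big\{1,\big(t^{\beta-N}\nu(B_{2t}(z))\big)^{-\frac{p-1}p}\Big\}\frac{dt}t\,d\kappa(z).$$
Since $u$ is integrable, \eqref{Wi} forces $\kappa=0$.

If $p\le p_1^*$, then $\beta\ge N$ and \eqref{Wi} holds for every $\nu$. If $p\le1+2s$, then $\beta\ge1$ and \eqref{Wi} holds whenever $\nu$ has a bounded density with respect to $dS$. Such measures are weakly dense in $\Mp(\bO)$, and part III of Theorem B applies.

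\smallskip
II. {\sc Sufficiency.} The function $\tilde a(x,t)=\min\{t,2\M_0[\nu](x)\}^{p-1}$ satisfies \eqref{f}. Let $U$ be the solution with trace $\nu$ for this nonlinearity, and let $V=\tilde a(\cdot,u)$. For every $z\in\bO$,
$$\int_\Om VM_0^z\,\eta^V\,dx\le2^{p-1}\VV[\nu](z)\le\tfrac12.$$
By \eqref{gauge}, $M_V^z\le2M_0^z$, and so $U\le2\M_0[\nu]$. Hence $U$ has no boundary charge and $V=u^{p-1}$. It follows that $U=U_\nu$.

\smallskip
\noindent{\sc Necessity.} Let $p>1+2s$ and let $U_\nu=u$ be ordinary. Put $V=u^{p-1}$ and $\zeta=\eta^V/\eta^0\le1$. The constants below depend only on $N,s,p,\Om$. By Lemma \ref{KO}(ii), $V\le C\rho^{-2s}$. Since $\beta<1$, also $\|\nu\|=\int u\,dx\le C$.

On $\bO$ consider the kernel $K_t(y,z)=t(t+|y-z|)^{-N}$. It satisfies
\begin{equation}\label{K}
\int_{\bO} K_t(z,y)\,dS(y)\le C,\qquad \int_{\bO} K_t(z,y)K_\tau(y,y')\,dS(y)\le CK_\tau(z,y')\quad(t\le\tau).
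\end{equation}
The second bound follows at once from the first if $|z-y'|\le2\tau$. Otherwise one uses that $|y-z|$ or $|y-y'|$ is at least $|z-y'|/2$. Put
$$F=\rho^{2s}\M_0[\nu]^{p-1},\qquad E=\rho^{2s}V\zeta^{p-1},$$
and let $\overline E(y,t)$ be the mean of $E(\cdot,t)$ over $\bO\cap B_t(y)$. By \eqref{C2}, we have $M_0^z\eta^0\,dx\sim t^{2s}K_t(z,y)\,dS(y)\,dt/t$ for $t<t_0$. Therefore
\begin{equation}\label{V1}
\VV[\nu](z)\le C+C\int_0^{t_0}\int_{\bO}K_t(z,y)F(y,t)\,dS(y)\frac{dt}t.
\end{equation}

\textit{Step 1: A pointwise bound for $F$.} Let $x=(y',t)$ with $|y'-y|<t$, and let $y''\in\bO\cap B_t(y)$. Then $r=|x-y''|<3t$, so $\rho\ge t/4$ in $B_{r/4}(x)$. By Lemma \ref{Mart}(iii),
$$M_V^{y''}(x)\,\zeta(x)\ge cM_0^{y''}(x)\ge ct^{s-N}.$$
Integrating with respect to $\nu$, we get $u(x)\zeta(x)\ge ct^{s-N}\nu(B_t(y))$. So the quantity $A(y,t)=t^{s+\beta-N}\nu(B_t(y))$ satisfies $A^{p-1}\le C\overline E$. By \eqref{C2} and a dyadic decomposition,
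$$t^\beta\M_0[\nu](y,t)\le Ct^\beta+C\sum_j2^{-j(s+\beta)}A(y,2^jt)\le Ct^\beta+C\sup_j2^{-j\beta}A(y,2^jt),$$
where $j$ ranges over the integers $j\ge0$ with $2^jt<t_0$. Hence
\begin{equation}\label{FE}
F(y,t)\le Ct^{2s}+C\sum_j2^{-2sj}\,\overline E(y,2^jt).
\end{equation}

\textit{Step 2: The case $p\ge2$.} We have $\overline E(y,\tau)\le C\int K_\tau(y,y')E(y',\tau)\,dS(y')$. Insert \eqref{FE} in \eqref{V1}, use \eqref{K}, and substitute $\tau=2^jt$. This gives
$$\VV[\nu](z)\le C+C\int_\Om V\zeta^{p-1}M_0^z\,\eta^0\,dx\le C+C\int_\Om VM_0^z\,\eta^V\,dx,$$
because $\zeta^{p-1}\le\zeta$. The last integral is at most $1$ by \eqref{gauge}.

\textit{Step 3: The case $p<2$.} We have $\M_0[\nu](y,t)\sim t^{s-1}\int K_t(y,y')\,d\nu(y')$. By H\"older's inequality and \eqref{K}, the inner integral in \eqref{V1} is at most $CF(z,t)$. By \eqref{FE},
$$\VV[\nu](z)\le C+C\int_0^{t_0}\overline E(z,\tau)\frac{d\tau}\tau\le C+C\int_{\{|x-z|<2\rho(x)\}}V\zeta^{p-1}M_0^z\,\eta^0\,dx.$$
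In the last region $M_0^z\eta^0\sim M_V^z\eta^V$ by Lemma \ref{Mart}(iii). Lemma \ref{conv}, with $V_1=0$, $V_2=V$ and $q=p-1$, completes the proof. \qed

\appendix
\section{Appendix - Keller--Osserman estimates}

Here $f(x,t)=t^p$ with $p>1$, and $\beta=2s/(p-1)$. We first prove a local estimate with a tail term, and then remove the tail.

\begin{lemma}\label{tail}
Let $U$ be a finite nonnegative measure with a continuous density $u$ on $\overline B_R(x)$. Assume that $\fl U+u^p=0$ in $B_R(x)\cap\{u>0\}$. Then, with $C=C(N,s,p)$,
$$u(x)\le CR^{-\beta}+CT^{1/p},\qquad T=\int(R+|y-x|)^{-N-2s}\,dU(y).$$
\end{lemma}

\begin{proof}
We may assume $u(x)>0$. Let $k=\max\{\beta,(N+2s)/p\}$ and $d(y)=(R^2-|y-x|^2)/R$. Let $y_0$ be a maximum point of $ud^k$ on $\overline B_R(x)$, and put $d_0=d(y_0)\in(0,R]$. By fact (b), the equation holds pointwise at $y_0$.

In $B_{d_0/4}(y_0)\subset B_R(x)$, the function $u(y_0)(d_0/d)^k$ touches $u$ from above at $y_0$, and its second derivatives are bounded by $Cu(y_0)d_0^{-2}$. Outside this ball, $R+|y-x|\le9(R/d_0)|y-y_0|$. Hence
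$$u(y_0)^p=-\fl U(y_0)\le Cu(y_0)d_0^{-2s}+C(R/d_0)^{N+2s}T.$$
It follows that $u(y_0)\le C(R/d_0)^k(R^{-\beta}+T^{1/p})$. Finally $u(x)\le(d_0/R)^ku(y_0)$.
\end{proof}

\begin{lemma}\label{KO}
\emph{(i)} Let $\Om$ be any bounded open set, $z\in\bO$, and let $u$ be the density of $U=U_{m\delta_z}$. If $p\le p_1^*$, then $|x-z|^\beta u(x)$ is bounded in $\Om$. If $p>p_1^*$ and $U$ is ordinary, then $u(x)\le C(N,s,p)|x-z|^{-\beta}$.

\emph{(ii)} If $\Om$ is a bounded $C^2$ domain and $p>1+2s$, then every ordinary solution $U=u$ satisfies $u\le C(N,s,p,\Om)\rho^{-\beta}$.
\end{lemma}

\begin{proof}
In case (i) put $d(x)=|x-z|$ and $\ell=N$. In case (ii) put $d=\rho$ and $\ell=1$. Let $b=(\ell+2s)/p$. Then $b\le\beta$ if $p\le1+2s/\ell$, and $\beta<b<\ell$ otherwise.

\textit{Step 1: An estimate with a tail.} We claim that
\begin{equation}\label{T}
u\le Cd^{-\beta}+CT^{1/p}\quad\text{in }\Om,\qquad T(x)=\int(d(x)+|x-y|)^{-N-2s}\,dU(y).
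\end{equation}
In case (ii) this is Lemma \ref{tail} with $R=d(x)/2$. In case (i), apply that lemma, with the same radius, to the measures $U_D$ in \eqref{approx} for $\nu=m\delta_z$. Their densities are continuous in $\R^N$ and vanish outside $D$. A sequence of them converges to $U$ weakly and locally uniformly, and \eqref{T} follows in the limit.

\textit{Step 2: A rough bound.} In case (i), \eqref{T} gives $u\le Cd^{-\beta}+Cm^{1/p}d^{-b}$. This settles the range $p\le p_1^*$. For $p>p_1^*$ it shows that $d^bu$ is bounded.

In case (ii), let $F_q(t)$ be the $L^q$ norm of $u(\cdot,t)$ on $\bO$ with respect to normalized surface measure, and let $I_q=\int_0^{t_0}F_q\,dt$. For $x=(y,t)$ and $x'\in\Om$ we have $t+|x-x'|\ge\rho(x')$. If $x'=(y',\tau)$, then also $|y-y'|\le2(t+|x-x'|)$. Thus
$$T(y,t)\le C\|U\|+C\int_0^{t_0}\int_{\bO}\frac{u(y',\tau)}{(t+|y-y'|)^{N+2s}}\,dS(y')\,d\tau.$$
By Schur's test, $\|T(\cdot,t)\|_{L^q}\le C\|U\|+Ct^{-1-2s}I_q$, uniformly in $q\ge1$. Hence \eqref{T} gives
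$$F_{pq}(t)\le C_u\,t^{-b}(1+I_q)^{1/p},$$
with $C_u$ independent of $q$. Since $b<1$, we get $I_{pq}\le C_u'(1+I_q)^{1/p}$. As $I_1<\infty$, the sequence $I_{p^j}$ is bounded. Letting $q=p^j\to\infty$, we find that $d^bu$ is bounded in this case too.

\textit{Step 3: Removal of the tail.} Now $\beta<b<\ell$ and $U$ is ordinary. For $0<\theta<\ell$ we have $\int_{\Om\cap B_R(x)}d^{-\theta}dy\le CR^{N-\theta}$ for all $R>0$. A dyadic decomposition gives
$$\int_\Om d(y)^{-\theta}(d(x)+|x-y|)^{-N-2s}\,dy\le Cd(x)^{-\theta-2s}.$$
For $\epsilon>0$ put $\Psi=d^{-\beta}+\epsilon d^{-b}$ and $K=\sup_\Om u/\Psi$. By Step 2, $K<\infty$. Using the last estimate with $\theta=\beta$ and $\theta=b$, we obtain $T\le CKd^{-2s}\Psi\le CK\Psi^p$. Then \eqref{T} yields $K\le C+CK^{1/p}$. So $K$ is bounded independently of $u$ and $\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\end{document}
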